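\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The total $Q^\prime$-curvature and the topology of CR three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the total $Q^\prime$-curvature and the CR Yamabe constant of an embeddable CR three-manifold bound the volume of the hyperbolic pieces in its geometric decomposition. If the CR Yamabe constant is nonnegative, then either the manifold admits a metric of positive scalar curvature or the total $Q^\prime$-curvature is at most $-16$ times this volume. We also prove a finiteness theorem: only finitely many prime three-manifolds carry embeddable CR structures with a given positive lower bound on the CR Yamabe constant and a given lower bound on the total $Q^\prime$-curvature. Both results come from a comparison between the CR Yamabe functional and Perelman's energy.
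\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Much of the interest in the $Q$-curvature of a conformal four-manifold comes from the fact that its integral, together with the Yamabe constant, restricts the topology of the manifold. Examples are the sharp upper bound of Gursky~\cite{Gursky}, the sphere theorem of Chang, Gursky and Yang~\cite{CGY}, and the finiteness theorem of Chang, Qing and Yang~\cite{CQY} for Bach-flat manifolds.

Case and Yang~\cite{CY} found the corresponding invariant in three-dimensional CR geometry. For a pseudo-Einstein contact form $\theta$ with Webster scalar curvature $R$ and torsion $A$, their $Q^\prime$-curvature is $Q^\prime=2\Delta_bR-4|A|^2+R^2$, and the integral
\[ \mQ=\mQ(M,J):=\int_M Q^\prime\,\theta\wedge d\theta \]
is a CR invariant. It equals $-16\pi^2$ times the Burns--Epstein invariant~\cite{BE}. Case and Yang proved that if the CR Paneitz operator and the CR Yamabe constant $Y=Y(M,J)$ are nonnegative, then $\mQ\leq16\pi^2$, with equality only for the standard sphere. Takeuchi~\cite{Takeuchi} showed that the hypothesis on the Paneitz operator holds on every embeddable CR three-manifold, and he extended the definition of $\mQ$ to all such manifolds. Later, Case and Yang~\cite{CYsphere} proved that a universally embeddable CR three-manifold with $Y\geq0$ and $\mQ>0$ is a quotient of the standard contact sphere, and that an embeddable one with $Y=0$ and $\mQ\geq0$ is a quotient of the Heisenberg group.

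These topological conclusions require $\mQ\geq0$, and the manifolds which occur are very special. The purpose of this article is to show that $\mQ$ and $Y$ control the topology of an arbitrary embeddable CR three-manifold. Throughout, three-manifolds are closed, connected and oriented unless we say otherwise. We denote by $V(M)$ the sum of the volumes of the hyperbolic pieces, with curvature $-1$, in the geometric decomposition of $M$. It is a fixed multiple of the simplicial volume, and it vanishes exactly when $M$ is a graph manifold~\cite{Gromov,Soma}.

\begin{thm}
\label{thm:volume}
Let $(M^3,J)$ be an embeddable CR manifold. Then
\begin{equation}
\label{eqn:general}
(Y^2-\mQ)(5Y^2-\mQ)\geq64\,V(M)^2 .
\end{equation}
If $Y\geq0$, then either $M$ is a connected sum of spherical space forms and copies of $S^1\times S^2$, or
\begin{equation}
\label{eqn:main}
\mQ\leq-16\,V(M).
\end{equation}
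\end{thm}

Every orientable hyperbolic three-manifold has volume greater than $0.94$~\cite{GMM}. Hence an embeddable CR three-manifold with $Y\geq0$ and $\mQ\geq-15$ is a graph manifold. Theorem~\ref{thm:volume} can also be combined with the Gauss--Bonnet formula in~\cite[Theorem~1.2]{CY}. If $X\subset\bC^2$ is a bounded strictly pseudoconvex domain whose boundary has $Y\geq0$ and is not a graph manifold, then the Chern forms of the complete K\"ahler--Einstein metric of $X$ satisfy
\[ \int_X\left(c_2-\frac13c_1^2\right)\geq\chi(X)+\frac{1}{\pi^2}V(\partial X). \]

A bound on $V(M)$ allows infinitely many Dehn fillings and places no restriction on Seifert pieces. A positive lower bound on $Y$ controls these as well.

\begin{thm}
\label{thm:finite}
For every $y>0$ there is a constant $C(y)$ with the following property. If $(M^3,J)$ is an embeddable CR manifold with $Y\geq y$, then
\begin{equation}
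\label{eqn:sum}
M\cong M_0\mathbin{\#}S^3/\Gamma_1\mathbin{\#}\dotsb\mathbin{\#}S^3/\Gamma_j\mathbin{\#}k(S^1\times S^2),
\end{equation}
where $|\Gamma_i|\leq C(y)$ for all $i$, and $M_0$ either is $S^3$ or has a triangulation with at most $C(y)(16\pi^2-\mQ)$ tetrahedra. In particular, for each $\Lambda$ only finitely many prime three-manifolds occur as summands of embeddable CR manifolds with $Y\geq y$ and $\mQ\geq-\Lambda$.
\end{thm}

Neither bound can be dropped from the last statement. The standard lens spaces of order $p$ have $Y=4\pi/\sqrt p$ and $\mQ=16\pi^2/p$, while boundaries of thin Grauert tubes around hyperbolic surfaces of every genus have $Y>0$. In contrast with~\cite{CQY}, no curvature equation is imposed.

Embeddability enters these theorems only through the nonnegativity of the Paneitz operator, so they also hold under the hypotheses of~\cite{CY}. The underlying estimates are valid on every pseudohermitian three-manifold. For example, we obtain the following topological lower bound for the $L^2$-norm of the torsion, a functional first studied by Chern and Hamilton~\cite{ChernHamilton}. Here $\|\cdot\|$ is the norm of $L^2(\theta\wedge d\theta)$ and $R_-=\max\{-R,0\}$.

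\begin{thm}
\label{thm:torsion}
Every pseudohermitian manifold $(M^3,J,\theta)$ satisfies
\begin{equation}
\label{eqn:torsion}
V(M)\leq\frac12\|A\|\left(\|A\|^2+\|R_-\|^2\right)^{1/2}.
\end{equation}
Moreover, the infimum of $\|R\|^2+\|A\|^2$ over all pseudohermitian structures on $M$, with the contact structure allowed to vary, is zero if and only if $M$ is a graph manifold.
\end{thm}

Let us describe the idea behind the proofs. In dimension three the CR Yamabe operator is $4\Delta_b+R$. It has the same coefficients as the operator $4\Delta+s$ which defines Perelman's energy~\cite{Perelman1}, where $s$ is the Riemannian scalar curvature. The usual Webster metrics do not allow a useful comparison of the two operators, because their scalar curvature contains the term $-2|A|^2$, which $\mQ$ controls only on average. We use instead the metrics
\[ g=x^2\theta^2+x\,d\theta(\cdot,J\cdot), \]
in which the Reeb vector field of $\theta$, rather than that of $x\theta$, is orthogonal to the contact planes. We take the function $x$ to be the solution of an elliptic equation with source $2|A|^2$. The torsion then cancels from the scalar curvature, and the volume of $g$ becomes a multiple of $\|A\|^2$. Theorem~\ref{thm:volume} follows from Perelman's estimate for his energy~\cite{Perelman2}. For Theorem~\ref{thm:finite}, we show that the CR Sobolev inequality prevents the Ricci flow of $g$ from collapsing at times of order one. The link between Sobolev inequalities for the initial metric and noncollapsing is familiar from the work of Ye~\cite{Ye} and Zhang~\cite{Zhang}. Our inequality has a subcritical exponent and gives no uniform control at small times. To deal with summands which could disappear early, we deform $g$ to a Webster metric and use the uniqueness of Ricci flow through singularities~\cite{BK}.

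We do not claim that the constant $16$ in~\eqref{eqn:main} is optimal. Note also that Theorem~\ref{thm:finite} does not bound the integers $j$ and $k$, and that it concerns the smooth structure and not the contact structure.

This article is organized as follows. In Section~\ref{sec:bg}, we collect the facts that we need about the total $Q^\prime$-curvature and Perelman's energy. In Section~\ref{sec:metrics}, we construct the metrics $g$. In Section~\ref{sec:volume}, we prove Theorem~\ref{thm:volume} and the estimate~\eqref{eqn:torsion}. In Section~\ref{sec:finite}, we prove Theorem~\ref{thm:finite}. In Appendix~\ref{sec:graph}, we complete the proof of Theorem~\ref{thm:torsion} by constructing pseudohermitian structures of small energy on graph manifolds.

\section{Background}
\label{sec:bg}

\subsection{Pseudohermitian three-manifolds}

We use the conventions of~\cite{CY}, and all CR structures are strictly pseudoconvex. Let $(M^3,J,\theta)$ be a pseudohermitian manifold with Reeb vector field $T$. Let $h=d\theta(\cdot,J\cdot)$, extended so that $h(T,\cdot)=0$. Write a unitary admissible coframe as $\theta^1=(e^1+ie^2)/\sqrt2$ and its connection form as $i\omega$. Then $h=(e^1)^2+(e^2)^2$, and the structure equations are
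\begin{equation}
\label{eqn:structure}
\begin{aligned}
d\theta&=e^1\wedge e^2, & de^1&=-e^2\wedge\omega+\theta\wedge\tau^1,\\
d\omega&\equiv-R\,e^1\wedge e^2 \mod\theta, & de^2&=e^1\wedge\omega+\theta\wedge\tau^2 .
\end{aligned}
\end{equation}
Here $\tau^i=\tau^i_je^j$ for a symmetric tracefree matrix with determinant $-|A|^2=-|A_{11}|^2$. Integrals are taken with respect to $\theta\wedge d\theta$ unless another measure is indicated. All Laplacians are nonnegative operators; thus $\int w\Delta_bw=\int|\nabla_bw|^2$.

The CR Yamabe constant $Y$ is the largest constant such that
\begin{equation}
\label{eqn:yamabe}
Y\left(\int_Mw^4\right)^{1/2}\leq\int_M\left(4|\nabla_bw|^2+Rw^2\right)
\end{equation}
for all $w\in C^\infty(M)$. It is a CR invariant, and $Y\leq Y(S^3)=4\pi$~\cite{JL}. The contact form $w^2\theta$ has Webster scalar curvature $w^{-3}(4\Delta_b+R)w$.

\subsection{The total $Q^\prime$-curvature}

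Let $P_4$ be the CR Paneitz operator and let $Q$ be Hirachi's $Q$-curvature. Case and Yang~\cite[Proposition~6.1]{CY} showed that for any two contact forms $\theta$ and $\hat\theta=e^\sigma\theta$,
\[ \int_M\bigl(\hat R^2-4|\hat A|^2\bigr)\hat\theta\wedge d\hat\theta=\int_M\left(R^2-4|A|^2\right)+3\int_M\left(\sigma P_4\sigma+2Q\sigma\right). \]
Pseudo-Einstein contact forms have $Q=0$. If $(M^3,J)$ is embeddable, then $P_4\geq0$ and there is a contact form with $Q=0$~\cite{Takeuchi}. The invariant $\mQ$ is defined using any such form. It follows that
\begin{equation}
\label{eqn:minimum}
\mQ\leq\|R\|^2-4\|A\|^2\qquad\text{for every contact form.}
\end{equation}
As in~\cite{CY}, we apply this to a contact form which nearly realizes $Y$.

\begin{lem}
\label{lem:scale}
Let $(M^3,J)$ be an embeddable CR manifold and let $\eta>0$. There is a contact form such that
\[ \|R\|^2\leq Y^2+\eta\qquad\text{and}\qquad4\|A\|^2\leq Y^2-\mQ+\eta . \]
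If $Y\geq0$, it can be chosen so that $R\geq0$.
\end{lem}

\begin{proof}
By~\eqref{eqn:minimum}, the second inequality follows from the first. If $Y<0$, take a contact form of unit volume with $R=Y$~\cite{JL}. If $Y\geq0$, fix a contact form $\theta$ of unit volume. For $2<p<4$, let $Y_p\geq0$ be the infimum of the right-hand side of~\eqref{eqn:yamabe} subject to $\int|w|^p=1$. Then $\limsup_{p\to4}Y_p\leq Y$. The infimum is attained by a smooth positive solution of $(4\Delta_b+R)w=Y_pw^{p-1}$~\cite{JL}. The contact form $\hat\theta=w^2\theta$ has $\hat R=Y_pw^{p-4}\geq0$. Since $0<2p-4<p$, H\"older's inequality gives
\[ \int_M\hat R^2\,\hat\theta\wedge d\hat\theta=Y_p^2\int_Mw^{2p-4}\leq Y_p^2 . \]
It remains to take $p$ close to $4$.
\end{proof}

\subsection{Perelman's energy}

Given a Riemannian metric $g$ with scalar curvature $s$, set
\[ \mathcal F_g(u)=\int_M\left(4|\nabla u|^2+su^2\right)dv_g , \]
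and let $\lambda(g)$ be the infimum of $\mathcal F_g(u)$ subject to $\int u^2\,dv_g=1$. The following result is due to Perelman~\cite[Section~8]{Perelman2}; see~\cite[Section~93]{KL}.

\begin{thm}
\label{thm:perelman}
Suppose that $M^3$ is not a connected sum of spherical space forms and copies of $S^1\times S^2$. Then every Riemannian metric $g$ on $M$ satisfies
\[ \lambda(g)\Vol(g)^{2/3}\leq-6\,V(M)^{2/3}. \]
\end{thm}

The excluded manifolds have $V(M)=0$, and always $\lambda(g)\geq\min s$. Hence, on any three-manifold, $s\geq-6$ implies that $\Vol(g)\geq V(M)$.

\section{Riemannian metrics associated to a contact form}
\label{sec:metrics}

We begin by computing the scalar curvature of the metrics described in the introduction. When $x$ is constant, this is the well-known formula for a Webster metric.

\begin{lem}
\label{lem:scalar}
Let $(M^3,J,\theta)$ be a pseudohermitian manifold, let $v\in C^\infty(M)$, and set $x=e^v$. The metric $g=x^2\theta^2+xh$ has volume element $x^2\,\theta\wedge d\theta$, and its scalar curvature is given by
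\begin{equation}
\label{eqn:scalar}
x^2s=3\Delta_bx-2T^2v-\frac12x^2-2|A|^2+2Rx+x|\nabla_bv|^2+\frac12(Tv)^2 .
\end{equation}
\end{lem}

\begin{proof}
First consider $g_0=z^2\theta^2+h$, where $z=\sqrt x$. Set $e^3=z\theta$ and let $\{e_i\}$ be the frame dual to $\{e^i\}$. By~\eqref{eqn:structure}, the Levi-Civita connection forms, determined by $de^i=e^j\wedge\omega_j{}^i$, are
\begin{align*}
\omega_1{}^2&=\omega+\tfrac z2e^3,\\
\omega_3{}^1&=z^{-1}\tau^1-\tfrac z2e^2-(e_1\log z)e^3,\\
\omega_3{}^2&=z^{-1}\tau^2+\tfrac z2e^1-(e_2\log z)e^3 .
\end{align*}
Thus $\nabla_{e_3}e_3=-\nabla_b\log z$, and the restriction $B$ of $\nabla e_3$ to $\ker\theta$ is tracefree with $\det B=z^2/4-z^{-2}|A|^2$. In particular, $\divg e_3=0$. The sectional curvature of $\ker\theta$ is
\[ -\left(d\omega_1{}^2-\omega_1{}^3\wedge\omega_3{}^2\right)(e_1,e_2)=R-\tfrac12z^2-\det B . \]
The Ricci identity gives
\[ \Ric(e_3,e_3)=\divg(\nabla_{e_3}e_3)-\tr B^2=z^{-1}\Delta_bz+2\det B . \]
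The scalar curvature $s_0$ of $g_0$ is twice the sum of these two quantities, so
\[ s_0=2R-\tfrac12x-2x^{-1}|A|^2+\Delta_bv-\tfrac12|\nabla_bv|^2 . \]
Since $g=e^vg_0$, we have $xs=s_0+2\Delta_{g_0}v-\frac12|\nabla v|_{g_0}^2$. We obtain~\eqref{eqn:scalar} by substituting
\begin{align*}
\Delta_{g_0}v&=\Delta_bv-\tfrac12|\nabla_bv|^2-x^{-1}\left(T^2v-\tfrac12(Tv)^2\right),\\
|\nabla v|_{g_0}^2&=|\nabla_bv|^2+x^{-1}(Tv)^2 . \qedhere
\end{align*}
\end{proof}

The important features of~\eqref{eqn:scalar} are that the second-order terms are divergences and that the remaining derivative terms are nonnegative. This suggests the following equation.

\begin{lem}
\label{lem:pde}
Let $\gamma,\alpha>0$ and let $f\in C^\infty(M)$ be positive. There is a smooth positive solution $x$ of
\begin{equation}
\label{eqn:pde}
\gamma\Delta_bx-2T^2\log x+\alpha x^2=f .
\end{equation}
Every such solution satisfies $\min f\leq\alpha x^2\leq\max f$ and $\alpha\int x^2=\int f$. Given a smooth path of positive functions $f$, the solutions can be chosen to form a smooth path.
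\end{lem}

\begin{proof}
The pointwise bounds follow by evaluating~\eqref{eqn:pde} at the extrema of $x$. Since $T$ preserves $\theta\wedge d\theta$, the equation for $v=\log x$ is
\[ -\divg\left(\gamma e^v\nabla_bv+2(Tv)T\right)+\alpha e^{2v}=f, \]
where the divergence is taken with respect to $\theta\wedge d\theta$. Integrating gives the integral identity. The pointwise bounds make this equation uniformly elliptic. The De Giorgi--Nash and Schauder estimates therefore bound all derivatives of $v$ in terms of $f$.

The linearization at a solution is the elliptic operator
\[ \phi\mapsto\gamma\Delta_b(x\phi)-2T^2\phi+2\alpha x^2\phi , \]
which has index zero. Its adjoint $\gamma x\Delta_b-2T^2+2\alpha x^2$ is injective by the maximum principle, so the linearization is invertible. Hence solutions continue along any smooth path of positive functions $f$. Since $x=1$ is a solution for $f=\alpha$, existence follows.
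\end{proof}

We will use~\eqref{eqn:pde} with two values of $\gamma$. The choice $\gamma=3$ gives a pointwise bound on the scalar curvature, and the choice $\gamma=1$ preserves the constant in~\eqref{eqn:yamabe}.

\begin{prop}
\label{prop:comparison}
Let $(M^3,J,\theta)$ be a pseudohermitian manifold. Let $x$ solve~\eqref{eqn:pde} with $f\geq2|A|^2$, and set $g=x^2\theta^2+xh$. Then $\Vol(g)=\alpha^{-1}\int f$, and the following properties hold.
\begin{enumerate}
\item If $\gamma=3$, then
\begin{equation}
\label{eqn:pointwise}
x^2\left(s+\alpha+\tfrac12\right)\geq f-2|A|^2+2Rx+x|\nabla_b\log x|^2 .
\end{equation}
\item If $R\geq0$ and $\gamma\in\{1,3\}$, then for all $u\in C^\infty(M)$,
\begin{equation}
\label{eqn:sobolev}
\mathcal F_g(u)+\left(\alpha+\tfrac12\right)\int_Mu^2\,dv_g\geq c_\gamma Y\left(\int_Mu^4\,dv_g\right)^{1/2},
\end{equation}
where $c_1=1$ and $c_3=\frac12$.
\end{enumerate}
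\end{prop}

\begin{proof}
The formula for the volume and~\eqref{eqn:pointwise} are immediate from Lemma~\ref{lem:scalar} and Lemma~\ref{lem:pde}. Set $v=\log x$ and $w=\sqrt x\,u$, so that $\int w^4=\int u^4\,dv_g$. We have $|\nabla u|^2\,dv_g\geq x|\nabla_bu|^2\,\theta\wedge d\theta$. Thus, by~\eqref{eqn:scalar} and~\eqref{eqn:pde}, the left-hand side of~\eqref{eqn:sobolev} is at least
\[ I:=\int_M\left(4x|\nabla_bu|^2+\left((3-\gamma)\Delta_bx+x|\nabla_bv|^2\right)u^2+2Rw^2\right). \]
Note that $4|\nabla_bw|^2=x|2\nabla_bu+u\nabla_bv|^2$. If $\gamma=1$, expanding this square and integrating by parts gives $I=\int(4|\nabla_bw|^2+2Rw^2)$. If $\gamma=3$, the Cauchy--Schwarz inequality gives $I\geq\int(2|\nabla_bw|^2+2Rw^2)$. In both cases~\eqref{eqn:sobolev} follows from~\eqref{eqn:yamabe} and the assumption $R\geq0$.
\end{proof}

\section{Estimates for the hyperbolic volume}
\label{sec:volume}

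The pointwise bound~\eqref{eqn:pointwise} already yields the first part of Theorem~\ref{thm:torsion}.

\begin{proof}[Proof of~\eqref{eqn:torsion}]
Let $a>\|A\|$ and $b>\|R_-\|$. Set $\beta=b^2/(2a^2)$ and $\alpha=1+2\beta$. Choose a smooth function $f>2|A|^2+\beta^{-1}R_-^2$ with $\int f=4a^2$, and let $g$ be the metric of Proposition~\ref{prop:comparison} with $\gamma=3$. Since $\beta^{-1}R_-^2+2Rx\geq-\beta x^2$, it follows from~\eqref{eqn:pointwise} that
\[ s\geq-\alpha-\beta-\tfrac12=-\tfrac32\alpha . \]
The metric $\frac\alpha4g$ therefore has scalar curvature at least $-6$. By Theorem~\ref{thm:perelman},
\[ V(M)\leq\left(\frac\alpha4\right)^{3/2}\frac{4a^2}{\alpha}=\frac12a\left(a^2+b^2\right)^{1/2}. \]
Now let $a\to\|A\|$ and $b\to\|R_-\|$.
\end{proof}

When $R\geq0$, the inequality~\eqref{eqn:sobolev} with $\gamma=1$ gives a better estimate. The coefficient of $Y^2$ in it is the one needed to cancel the term $Y^2$ in Lemma~\ref{lem:scale}.

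\begin{prop}
\label{prop:positive}
Let $(M^3,J,\theta)$ be a pseudohermitian manifold with $R\geq0$. If $M$ is not a connected sum of spherical space forms and copies of $S^1\times S^2$, then
\[ 4\|A\|^2\geq Y^2+16\,V(M). \]
\end{prop}

\begin{proof}
Let $a>\|A\|$ and choose a smooth function $f>2|A|^2$ with $\int f=2a^2$. Given $X>0$, let $g$ be the metric of Proposition~\ref{prop:comparison} with $\gamma=1$ and $\alpha=2a^2/X^2$. Then $\Vol(g)=X^2$. Since $Y\geq0$, H\"older's inequality and~\eqref{eqn:sobolev} give $\lambda(g)\geq Y/X-\alpha-\frac12$. Theorem~\ref{thm:perelman} now implies that
\begin{equation}
\label{eqn:family}
6\,V(M)^{2/3}\leq X^{1/3}\left(\frac X2+\frac{2a^2}{X}-Y\right)\qquad\text{for all $X>0$.}
\end{equation}
Set $p=Y/(2a)$. Taking $X=2a$ in~\eqref{eqn:family} shows that $0\leq p\leq1$ and that
\[ \frac{4V(M)}{a^2}\leq\frac{16}{6^{3/2}}(1-p)^{3/2}\leq\frac32(1-p). \]
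Taking $X=\sqrt2\,a$ shows that
\[ \frac{4V(M)}{a^2}\leq\left(1-\frac{2\sqrt2}{3}p\right)^{3/2}\leq1-\frac p2 . \]
The first bound is at most $1-p^2$ when $p\geq\frac12$, and the second is at most $1-p^2$ when $p\leq\frac12$. Hence $16V(M)\leq4a^2-Y^2$. Letting $a\to\|A\|$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Apply~\eqref{eqn:torsion} to the contact form of Lemma~\ref{lem:scale} and let $\eta\to0$. This gives
\[ V(M)^2\leq\frac14\cdot\frac{Y^2-\mQ}{4}\left(\frac{Y^2-\mQ}{4}+Y^2\right), \]
which is~\eqref{eqn:general}. If $Y\geq0$, we may assume that $R\geq0$. Unless $M$ is a connected sum of spherical space forms and copies of $S^1\times S^2$, Proposition~\ref{prop:positive} then gives
\[ Y^2+16\,V(M)\leq4\|A\|^2\leq Y^2-\mQ+\eta . \]
Letting $\eta\to0$ yields~\eqref{eqn:main}.
\end{proof}

\section{The finiteness theorem}
\label{sec:finite}

In this section we prove the following pseudohermitian version of Theorem~\ref{thm:finite}.

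\begin{thm}
\label{thm:finite_torsion}
For every $y>0$ there is a constant $C(y)$ with the following property. If $(M^3,J,\theta)$ is a pseudohermitian manifold with $R\geq0$ and $Y\geq y$, then $M$ has a decomposition~\eqref{eqn:sum} in which $|\Gamma_i|\leq C(y)$ for all $i$, and $M_0$ either is $S^3$ or has a triangulation with at most $C(y)\|A\|^2$ tetrahedra.
\end{thm}

Theorem~\ref{thm:finite} follows from this, Lemma~\ref{lem:scale} and the bound $Y\leq4\pi$. The error $\eta$ can be discarded because the number of tetrahedra is an integer.

\subsection{Ricci flow with surgery}

We use Perelman's Ricci flow with $(r,\delta)$-cutoff~\cite{Perelman2}, as presented in~\cite{KL,MT}, and begin by stating the facts that we need. Time slices may be disconnected or empty. At a surgery time we use the slice after surgery.

Fix a small universal constant $\varepsilon$. A point has a \emph{canonical neighborhood} if it is the center of a strong $\varepsilon$-neck, lies in the core of a cap diffeomorphic to $\bR^3$ or to a punctured $\RP^3$, lies in a positively curved component diffeomorphic to $S^3$ or $\RP^3$, or lies in an $\varepsilon$-round component. There is a universal constant $C_0\geq2$ such that $s$ varies by at most a factor of $C_0$ on the neighborhood and
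\begin{equation}
\label{eqn:derivative}
|\nabla s|\leq C_0s^{3/2},\qquad|\partial_ts|\leq C_0s^2
\end{equation}
at the point. Suppose that every point of a connected set has a canonical neighborhood. Then the set lies in a component of one of the last two types, in a chain of necks centered at its points with at most two caps attached, or in a cycle of such necks~\cite[Appendix]{MT}.

Call a ball $B(p,t,\rho)$ \emph{controlled} if its backward parabolic neighborhood of duration $\rho^2$ is untouched by surgery and $|\Rm|\leq\rho^{-2}$ there. The phrase ``$\delta$ is small'' will mean small in terms of bounds on the curvature and the injectivity radius of the initial metric, and in terms of any constants already chosen.

\begin{enumerate}
\item[(R1)] \emph{Existence} (\cite[Section~5]{Perelman2}, \cite[Sections~73 and~77]{KL}). There is an $r>0$, depending on these initial bounds, such that the flow with cutoff exists whenever $\delta$ is small. For $t\leq1$, every point with $s\geq r^{-2}$ has a canonical neighborhood, and surgery affects only regions where $s$ is at least a universal multiple of $(\delta r)^{-2}$. The Hamilton--Ivey pinching estimate holds, negative lower bounds for $s$ are preserved, and surgery decreases volume. The initial manifold is a connected sum of the components of any later slice, spherical space forms and copies of $S^1\times S^2$.

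\item[(R2)] \emph{Reduced distance} (\cite[Section~7]{Perelman1}, \cite[Lemmas~5.2 and~5.3]{Perelman2}, \cite[Sections~78 and~79]{KL}). Fix $\rho_0>0$. Let $B=B(p,t,\rho)$ be controlled, with $\frac14\leq t\leq1$ and $\rho_0\leq\rho\leq\frac14$. If $\delta$ is small on all of $[0,1]$, then every backward curve from $(p,t)$ which touches a surgery region has reduced length greater than $10$. Consequently the reduced distance $l$ from $(p,t)$ to the initial slice behaves on $U=\{l<10\}$ as it does in a smooth flow. Namely, $U$ is open, $l$ is locally Lipschitz on $U$, the sets $\{l\leq a\}$ with $a<10$ are compact, $\min l\leq\frac32$, and
\begin{equation}
\label{eqn:reduced}
(4\Delta+s)e^{-l/2}\leq\frac{3-l}{t}e^{-l/2}
\end{equation}
weakly on $U$. Moreover, $t^{-3/2}\int_Ue^{-l}\,dv_g\leq\Psi(\rho^{-3}\Vol B)$ for a universal function $\Psi$ which tends to zero at zero.

\item[(R3)] \emph{Blow-up} (\cite[Theorem~12.1]{Perelman1}, and for flows with surgery the proof of~\cite[Proposition~6.3(b)]{Perelman2}; see~\cite[Sections~52 and~84]{KL}). Consider flows with $\delta_i\to0$, and points $(p_i,t_i)$ with $\frac12\leq t_i\leq1$ and $s_i:=s(p_i,t_i)\to\infty$, where $s_i\leq r_i^{-2}$. Rescale the flows by $s_i$. Suppose that there are time intervals ending at $t_i$, with rescaled lengths tending to infinity, on which every point with rescaled scalar curvature at least $2$ has a canonical neighborhood. Suppose also that on these intervals, for a fixed $\kappa>0$, controlled balls of rescaled radius $\rho$ have volume at least $\kappa\rho^3$ for $\rho$ in ranges exhausting $(0,\infty)$. Then a subsequence converges to a $\kappa$-solution, and along it $(p_i,t_i)$ eventually has a canonical neighborhood.

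\item[(R4)] \emph{Convergence} (\cite[Theorem~1.1]{KLsingular}, \cite{BK}). If the initial metrics converge smoothly and $\delta_i\to0$, then a subsequence of the flows converges to a singular Ricci flow, which depends only on the limiting initial metric. The convergence is smooth and is realized by time-preserving diffeomorphisms. For each $L$, their domains and images eventually contain the sets $\{t\leq1,\ s\leq L\}$.
\end{enumerate}

\subsection{Uniform estimates}

Say that a metric $g$ is \emph{$c$-admissible} if $s\geq-1$ and
\begin{equation}
\label{eqn:admissible}
c\left(\int_Mu^4\,dv_g\right)^{1/2}\leq\int_M\left(4|\nabla u|^2+(s+1)u^2\right)dv_g
\end{equation}
for all $u$. These conditions do not bound the curvature, so the constant $r$ in (R1) is not controlled by $c$. We now show that at times of order one it can be replaced by a constant which depends only on $c$.

\begin{lem}
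\label{lem:noncollapse}
For every $c>0$ there is a $\kappa>0$ with the following property. Let $\rho_0>0$, and consider a flow with $c$-admissible initial metric and $\delta$ small. Then every controlled ball $B(p,t,\rho)$ with $\frac14\leq t\leq1$ and $\rho_0\leq\rho\leq\frac14$ has volume at least $\kappa\rho^3$.
\end{lem}

\begin{proof}
Let $l$ be as in (R2) and set $u=e^{-l/2}$. In this proof, norms and integrals refer to the initial metric. Since $s\geq-1$ along the flow, we have $l\geq-\frac13$, and hence $u\leq2$. Thus~\eqref{eqn:reduced} gives $(4\Delta+s+1)u\leq34$ weakly on $U$.

For $e^{-1}\leq k<e^{-3/4}$, set $w=(u-k)_+$, $F(k)=\int w$ and $\nu(k)=\Vol\{u>k\}$. Then $F^\prime=-\nu$ almost everywhere, and $F(k)>0$ because $\min l\leq\frac32$. The function $w$ is Lipschitz with compact support in $U$, so we may use it as a test function. Since $s+1\geq0$ and $w\leq u$, it follows from~\eqref{eqn:admissible} that
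\[ c\|w\|_4^2\leq\int\left(4\langle\nabla u,\nabla w\rangle+(s+1)uw\right)\leq34F . \]
H\"older's inequality gives $F\leq\|w\|_4\,\nu^{3/4}$. Together these yield $F\leq34c^{-1}\nu^{3/2}$, or
\[ -\bigl(F^{1/3}\bigr)^\prime\geq\frac13\left(\frac{c}{34}\right)^{2/3}. \]
Integrating over $[e^{-1},e^{-3/4})$ bounds $F(e^{-1})$ below in terms of $c$. Since $F(e^{-1})\leq2\Vol\{l<2\}$, we obtain a positive lower bound for $t^{-3/2}\int_Ue^{-l}$ which depends only on $c$. The last statement of (R2) now gives the result.
\end{proof}

\begin{lem}
\label{lem:canonical}
For every $c>0$ there is a constant $K$ such that the following hold for any flow with $c$-admissible initial metric and $\delta$ small.
\begin{enumerate}
\item Every point with $\frac34\leq t\leq1$ and $s\geq K$ has a canonical neighborhood.
\item Fix $L\geq K$ before choosing $\delta$. At every point with $\frac78\leq t\leq1$ and $s\leq L$, the curvature is bounded, and the injectivity radius is bounded below, in terms of $c$ and $L$.
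\end{enumerate}
\end{lem}

\begin{proof}
Call a point \emph{bad} if it has no canonical neighborhood. Suppose that (1) fails. Then for each $i$ there are initial bounds, and hence a constant $r_i$, for which flows with arbitrarily small $\delta_i$ contain a bad point with $t\geq\frac34$ and $s\geq i$. Choose $\delta_i\leq1/i$ so small that Lemma~\ref{lem:noncollapse} applies with $\rho_0=r_i/i$.

Given a bad point $(p,t)$, replace it, if possible, by a bad point with at least twice the scalar curvature in the time interval $[t-i/(8s(p,t)),t]$. Bad points have $s<r_i^{-2}$, so this process stops. It decreases $t$ by at most $\frac14$ in total. The final bad points $(p_i,t_i)$ satisfy the hypotheses of (R3) on intervals of rescaled length $i/8$. This is a contradiction.

For (2), combine (1) with~\eqref{eqn:derivative}. This bounds $s$ on a backward parabolic neighborhood of the point, whose size depends only on $L$. The neighborhood is untouched by surgery when $\delta$ is small, and the pinching estimate bounds $|\Rm|$ on it. Lemma~\ref{lem:noncollapse} then bounds the volume of a ball of definite radius from below, and hence bounds the injectivity radius from below.
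\end{proof}

We can now describe the topology of the time-one slice. By \emph{capping off} a compact three-manifold whose boundary consists of spheres, we mean attaching a ball to each sphere.

\begin{lem}
\label{lem:pieces}
For every $c>0$ there are constants $L$, $C$ and $m\geq2$ with the following property. Consider a flow with $c$-admissible initial metric $g$ and $\delta$ small. Its time-one slice can be cut along disjoint spheres into pieces of two kinds.
\begin{enumerate}
\item \emph{Thick} pieces, on which $s\leq L$. After capping off, these can be triangulated with at most $C\Vol(g)$ tetrahedra in total.
\item \emph{Thin} pieces. After capping off, these are connected sums of copies of $S^1\times S^2$ and of spherical space forms of order at most $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:canonical}; we may assume that it is large. Set $L=2C_0^{10}K$. Choose a maximal family of disjoint $\varepsilon$-necks whose centers satisfy $K\leq s\leq C_0^{10}K$, and cut along their central spheres. Call a piece thick if $s\leq L$ on it, and thin otherwise.

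We claim that $s\geq K$ on each thin piece. If not, the piece contains a path on which $s$ ranges over exactly $[K,C_0^{10}K]$. This path lies in a chain or a cycle of necks with at most two caps. On each cap $s$ varies by at most a factor of $C_0$, so there is a subpath which avoids the caps and along which $s$ changes by a factor of $4$. On a neck $s$ varies by a factor of $1+O(\varepsilon)$, so this subpath crosses many consecutive necks. By maximality, the middle one meets a neck of our family. The central sphere of the latter is then a cross-section of the part of the chain which the path crosses. Thus the path meets this sphere, which is a contradiction.

By the claim and the description of sets covered by canonical neighborhoods, a capped thin piece is either a connected sum of copies of $S^3$, $\RP^3$ and $S^1\times S^2$, or an $\varepsilon$-round component $S^3/\Gamma$ with $|\Gamma|\geq3$. Follow such a component backward in time. A $2\varepsilon$-round component contains no neck or cap. By Lemma~\ref{lem:canonical}(1) and continuity, our component therefore stays $\varepsilon$-round and untouched by surgery as long as $\max s\geq K$ on it. During this time $\partial_ts\geq\frac12s^2$. Since $K$ is large, the component has $\max s=K$ at some time in $[\frac78,1]$. Lemma~\ref{lem:canonical}(2) bounds its volume at that time from below, and so bounds $|\Gamma|$ by a constant $m=m(c)$.

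Finally, Lemma~\ref{lem:canonical}(2) gives uniform bounds on the curvature and the injectivity radius on the thick pieces. Each boundary sphere is adjacent to a half-neck of definite size. Thus we can cap off the thick pieces so that such bounds persist and the volume grows by a bounded factor. A closed three-manifold with these bounds has a triangulation whose number of tetrahedra is at most a constant times its volume. Since $s\geq-1$ along the flow, the time-one slice has volume at most $e\Vol(g)$. This proves (1).
\end{proof}

\subsection{Spherical summands}

It remains to control the spherical space forms which disappear before time one.

\begin{proof}[Proof of Theorem~\ref{thm:finite_torsion}]
Let $a>\|A\|$ and choose a smooth function $f_0>2|A|^2$ with $\int f_0=2a^2$. Let $f_1\geq\max f_0$ be a large constant, and set $f_\tau=(1-\tau)f_0+\tau f_1$ for $\tau\in[0,1]$. Solving~\eqref{eqn:pde} with $\gamma=3$, $\alpha=1$ and $f=f_\tau$ gives a smooth path of metrics $g_\tau$. By Proposition~\ref{prop:comparison}, each $g_\tau$ has $s\geq-\frac32$ and satisfies~\eqref{eqn:sobolev}, and $\Vol(g_0)=2a^2$.

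For $\tau=1$ the solution is the constant $x=\sqrt{f_1}$, so $g_1$ is the Webster metric of $x\theta$. As $x\to\infty$, the Webster curvature and the torsion of $x\theta$ tend to zero together with their covariant derivatives. Hence the curvature of $g_1$ is bounded by a universal constant when $f_1$ is large. After multiplying all the $g_\tau$ by a universal constant, we may therefore assume that they are $c$-admissible for some $c=c(y)$, and that the Ricci flow of $g_1$ is smooth on $[0,1]$. The path is compact, so Lemma~\ref{lem:pieces} applies to all $g_\tau$ with the same smallness condition on $\delta$.

Call a prime summand \emph{large} if it is a spherical space form of order greater than $m$. Given a flow with cutoff which starts at $g_\tau$, let $n$ be the total number of large summands of the components of its time-one slice. By (R1), $n$ is at most the number $n_M$ of large summands of $M$. By Lemma~\ref{lem:pieces}, $n$ is also the number of large summands of the capped thick pieces.

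We claim that for each $\tau_*$, the integer $n$ is the same for all flows with $(\tau,\delta)$ close to $(\tau_*,0)$. If not, there are two sequences of flows with $(\tau,\delta)\to(\tau_*,0)$ and constant values $n>n^\prime$. By (R4), they have subsequences converging to the same singular Ricci flow. The thick pieces lie in $\{s\leq L\}$, so eventually the union of the thick pieces of the first flow embeds in the time-one slice of the second. These pieces have disjoint interiors and are bounded by spheres. The uniqueness of the prime decomposition then gives $n\leq n^\prime$, which proves the claim.

Since $[0,1]$ is compact and connected, $n$ is independent of $\tau$ when $\delta$ is small. The flow of $g_1$ has no surgeries on $[0,1]$, so $n=n_M$.

Now let $M_0$ be the connected sum of the capped thick pieces for the flow of $g_0$, or $S^3$ if there are none. By (R1) and Lemma~\ref{lem:pieces}, $M$ has the form~\eqref{eqn:sum}. Since $n=n_M$, all large summands of $M$ belong to $M_0$, and so $|\Gamma_i|\leq m$. Each connected sum adds a bounded number of tetrahedra. Thus $M_0$ is $S^3$ or has a triangulation with at most $C(y)a^2$ tetrahedra. The number of tetrahedra is an integer, so taking $a$ close to $\|A\|$ completes the proof.
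\end{proof}

\appendix

\section{Pseudohermitian structures on graph manifolds}
\label{sec:graph}

In this appendix we prove the second statement of Theorem~\ref{thm:torsion}. By~\eqref{eqn:torsion}, every pseudohermitian structure has $\|R\|^2+\|A\|^2\geq2V(M)$. Hence the infimum is positive unless $M$ is a graph manifold.

Conversely, let $M$ be a graph manifold. It is a union of blocks $\Sigma\times S^1$, where each $\Sigma$ is a compact oriented surface with nonempty boundary, joined by layers $T^2\times I$ with linear gluing maps. Fix $\epsilon,\eta\in(0,1)$.

On each $\Sigma$, choose collars $[1,2]\times S^1$ of the boundary circles, with coordinates $(r,\varphi)$ and with the boundary at $r=2$. Choose a one-form $\beta$ such that $d\beta$ is an area form and $\beta=r\,d\varphi$ on the collars. Let $F(r)>0$ equal $1$ near $r=1$ and equal $\eta$ near $r=2$, with $F^{\prime\prime}$ bounded independently of $\eta$. Give $\Sigma$ a metric with area form $d\beta$ which is independent of $\eta$ outside the collars and equals $F^{-1}dr^2+F\,d\varphi^2$ on them. On the block, take $\theta=\epsilon\,d\psi+\beta$, where $\psi$ is the coordinate on the fiber, and lift the complex structure of $\Sigma$. Then $A=0$, and $R$ is the Gauss curvature of $\Sigma$, which equals $-F^{\prime\prime}/2$ on the collars. Thus the blocks contribute at most $C\epsilon$ to $\|R\|^2+\|A\|^2$, where $C$ is independent of $\epsilon$ and $\eta$.

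On a layer, let $r$ be a coordinate on $I$ which agrees with the two adjacent collar coordinates up to sign and translation. A form $\theta=\xi(r)\,d\varphi+\zeta(r)\,d\psi$ is a positive contact form exactly when the plane curve $(\xi,\zeta)$ turns about the origin in a prescribed direction. Any two germs of such curves can be joined, so $\theta$ extends over the layers, independently of $\eta$. The Reeb vector field $T$ is tangent to the tori. Let $Z$ be the vector field tangent to the tori with $\theta(Z)=0$ and $d\theta(\partial_r,Z)=1$. Define $J$ by $Je_1=e_2$, where $e_1=\eta^{1/2}\partial_r$ and $e_2=\eta^{-1/2}Z$. This agrees with the CR structure on the blocks. There are functions $k_1(r)$ and $k_2(r)$, independent of $\eta$, such that
\[ [e_1,e_2]=-T+\eta^{1/2}k_1e_2,\qquad[e_1,T]=\eta k_2e_2,\qquad[e_2,T]=0 . \]
Comparing with~\eqref{eqn:structure}, we see that $R$ and $|A|$ are $O(\eta)$ on the layers. Therefore
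\[ \|R\|^2+\|A\|^2\leq C\epsilon+C(\epsilon)\eta^2 . \]
This can be made arbitrarily small by choosing first $\epsilon$ and then $\eta$.

\end{document}
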